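\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\fbar}{\bar{f}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bd}{\mathsf{B}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
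\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\title{Orbifold Quantum Riemann-Roch via the Coarse Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tseng's orbifold quantum Riemann-Roch theorem determines the twisted
Gromov-Witten invariants of a smooth Deligne-Mumford stack, in all genera,
from the untwisted ones. We give a short proof of this theorem, including its
exact scalar factor. Riemann-Roch is used only for schemes, and the moduli
stack is not embedded in a smooth one. The stack structure at marked points and
nodes is handled by a single lemma, in which the Bernoulli polynomials arise by
inverting a Koszul class modulo the regular representation.
\end{abstract}

\maketitle
\tableofcontents

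\section{Introduction}

The purpose of this paper is to give a short proof of the orbifold quantum
Riemann-Roch theorem of Tseng \cite{Ts}. The earlier proofs known to us rest on
To\"en's Grothendieck-Riemann-Roch formula for stacks \cite{To}. We show that
the Riemann-Roch theorem for schemes is enough, and that using it also makes
the calculation shorter.

\subsection{Background: Twisted Gromov-Witten Invariants}\label{background}
Let $\X$ be a connected smooth proper Deligne-Mumford stack over $\com$ with
projective coarse moduli space, and let $I\X$ be its inertia stack. Write
$\K_{g,n,d}$ for the stack of $n$-pointed orbifold stable maps to $\X$ of genus
$g$ and degree $d$, and $f:\C\to\K_{g,n,d}$, $\ev:\C\to\X$ for the universal
family. Fix a vector bundle $F$ on $\X$ and put
\[
F_{g,n,d}:=Rf_*\ev^*F\in K^0(\K_{g,n,d}),\qquad
\bc(\cdot):=\exp\Big(\sum_{k\geq0}s_k\ch_k(\cdot)\Big),
\]
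where $s_0,s_1,\dots$ are formal variables. For $\bt(z)=\sum_{k\geq 0} t_kz^k$
with $t_k\in H^*(I\X,\com)$, the \emph{twisted total descendant potential} is
\[
\D_{(\bc,F)}(\bt):=\exp\left(\sum_{g,n,d}\frac{\hbar^{g-1}Q^d}{n!}
\int_{[\K_{g,n,d}]^{\vir}}\bc(F_{g,n,d})
\prod_{i=1}^n\sum_{k\geq0}\ev_i^*(t_k)\bpsi_i^k\right).
\]
Its value at $s=0$ is the untwisted potential $\D_\X$.

\subsection{Main Result: Orbifold Quantum Riemann-Roch}
On a component of $I\X$ which parametrizes automorphisms of order $r$, the
pullback of $F$ splits into eigenbundles $F^{(l)}$ with eigenvalues
$\exp(2\pi\sqrt{-1}\,l/r)$, $0\leq l<r$. Let $\D_s$ be $\D_{(\bc,F)}$ regarded
as a function of $\bq=\sqrt{\bc(F^{(0)})}\,(\bt-\one z)$, and let a hat denote
Givental's quantization (Section \ref{giv}).

\begin{thm}[Tseng; see Theorem \ref{qrr}]\label{intro_thm}
Up to an explicit scalar factor, $\D_s$ is equal to
$\exp\big(\widehat{\log\Delta}\big)\D_\X$, where
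\[
\log\Delta=\sum_{k\geq0}s_k\left(\frac{\ch_k(F^{(0)})}{2}
+\sum_{0\leq l<r}\sum_{m\geq0}\frac{B_m(l/r)}{m!}
\ch_{k+1-m}(F^{(l)})z^{m-1}\right)
\]
and the $B_m(x)$ are the Bernoulli polynomials.
\end{thm}

The heart of the matter is a formula for $\ch(Rf_*E)$, where $E=\ev^*F$. We
obtain it in three steps.
\begin{enumerate}
\item The formula can be tested on one cycle at a time. So the base may be
taken to be a smooth projective variety, and the generic fiber to be smooth.
\item Let $\pi:\C\to C$ be the coarse curve and $\tau$ the Riemann-Roch map of
the scheme $C$. We need $\tau(\pi_*E)$. Mumford's calculation gives
$\tau(\sO_C)$, so what remains is the error
$\tau(\pi_*E)-\ch(E)\cap\tau(\sO_C)$.
\item In rational $K$-theory, $\sO_\C$ is the sum of a class pushed forward
from a scheme and a class $\beta$ supported at the marked points and nodes. The
first class produces no error. Restricting this decomposition to the marked
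points and nodes gives one linear equation for $\beta$, and solving it yields
the error.
\end{enumerate}

\begin{rem}
\hfill
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Theorem \ref{intro_thm} and the formula for $\ch(F_{g,n,d})$ are due to
Tseng. His proof embeds the moduli stack in the smooth base of a versal family
\cite{AGOT} and applies To\"en's formula. Three kinds of components of the
inertia stack of the universal curve contribute, and they are recombined by
sums over roots of unity. Tonita's generalization \cite{Ton} also starts from
To\"en's formula. We need none of these ingredients, nor the hypothesis in
\cite{Ts} that $\X$ is a quotient stack.

\item The closest precedent is the work of Chiodo \cite{Ch}, who treats
universal $r$-th roots of line bundles with Riemann-Roch for schemes. He
resolves the $A_{r-1}$ singularities of $C$ and computes along the exceptional
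chains. Here the rank is arbitrary and $C$ is not resolved. Len, Molcho and
Nabijou \cite{LMN} also avoid this resolution when computing the Todd class of
a family of curves.

\item The formula found in step (3) is of Kawasaki type, and only its short
derivation is offered as new. Separating a part of $K$-theory that lives on the
stacky locus is a theme of the general Riemann-Roch theorems
\cite{To,EG,Ed}. Writing orbifold corrections as inverses modulo
$1+w+\dots+w^{r-1}$ is an idea of Reid \cite{Re} and Buckley-Reid-Zhou
\cite{BRZ}, who obtain the corrections themselves from the equivariant index
theorem.

\item Lemma \ref{coarse} is Mumford's calculation \cite{Mu}. The passage from
the Chern character to a differential equation follows Faber-Pandharipande
\cite{FP} and Coates-Givental \cite{CG}, as it does in \cite{Ts}. We include
proofs of both.
\end{enumerate}
\end{rem}

\subsection{Plan of the paper}
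Sections \ref{defi} and \ref{giv} fix notation and list the foundational facts
that we use. The precise theorem is stated in Section \ref{oqrr} and proved in
Section \ref{pfqrr}, where the main step is Lemma \ref{stacky}. Appendix
\ref{rr} states the Riemann-Roch theorem for schemes. Appendix \ref{vbdle}
proves the elementary properties of $F_{g,n,d}$.

\section{Orbifolds and their Gromov-Witten theory}\label{defi}

\subsection{Conventions}\label{conv}
Chow groups $A_*$ and Grothendieck groups $G_0$ of coherent sheaves have
rational coefficients. Pushforward identifies the Chow groups of a separated
Deligne-Mumford stack with those of its coarse space, so Chern classes of
bundles on the stack act on the latter \cite{Vi}, \cite[\S2]{AGV}. Every
noetherian Deligne-Mumford stack receives a finite surjection from a scheme
\cite[Th\'eor\`eme 16.6]{LMB}. If the stack is proper with projective coarse
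space, this scheme is projective.

Put $H:=H^*(I\X,\com)$. Products in $H$ are ordinary cup products, and $\one$
is the unit of $H^*(\X)\subset H$. The pairing on $H$ is
$(a,b):=\int_{I\X}a\cup I^*b$, where the involution $I$ inverts automorphisms.
Let $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ be dual bases. All our operators are
even, and the sign rule for odd classes is understood. The symbol $[\,\cdot\,]_+$
deletes the negative powers of $z$.

\subsection{Marked Points and Nodes}\label{curves}
Let $f:\C\to S$ be a family of balanced nodal orbicurves \cite{AV,AGV}. Let
$\pi:\C\to C$ and $\fbar:C\to S$ be its coarse curve, with marked sections
$\sigma_i:S\to C$. Put $\omega_{\log}:=\omega_{C/S}(\sum_i\sigma_i)$ and
$K:=c_1(\omega_{\log})$. The map $\pi$ is an isomorphism away from the marked
points and nodes. Each marked point is a $\mu_r$-gerbe over $S$ for some $r$.
Near a node, \'etale locally,
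\[
\C=[\{u_+u_-=\epsilon\}/\mu_r],\qquad
C=\{\bar u_+\bar u_-=\epsilon^r\},\qquad
\bar u_\pm=u_\pm^r,\quad\epsilon\in\sO_S .
\]

Let $Z\to S$ parametrize nodes with their branches labeled $+$ and $-$, and let
$\iota:Z\to C$ be the natural map. \'Etale locally $Z$ is
$\{\epsilon=0\}\subset S$. Over the smooth stack of all orbicurves the
corresponding map $\gl$ is finite and unramified, and is locally the inclusion
of a smooth divisor \cite{Ol}, \cite[\S5.1]{AGV}. It defines a Gysin map
$\gl^!:A_*(S)\to A_{*-1}(Z)$ which commutes with proper pushforward. The
conormal bundle of $\gl$ is $L_+\otimes L_-$, where $L_\pm$ are the cotangent
lines to the branches of $\C$. The cotangent classes of the coarse curve are
$\bpsi_\pm=r\,c_1(L_\pm)$, and likewise $\bpsi_i=r\,c_1(L_i)$ at a marked point.

We identify the stabilizer of a marked point, or of a point of $Z$, with
$\mu_r$ in such a way that $L_i$, or $L_+$, has weight $-1$. Then $L_-$ has
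weight $1$. The restriction of a vector bundle $E$ to such a gerbe splits as
$\bigoplus_{0\leq l<r}E^{(l)}$, with $E^{(l)}$ of weight $l$.

\subsection{Orbifold Gromov-Witten Theory}\label{gw}
The stack $\K_{g,n,d}$ is proper with projective coarse space \cite{AV}. Its
evaluation maps land in the rigidified inertia stack $\bar I\X$, whose
cohomology is again $H$. For $E=\ev^*F$ we have
$\ch(E^{(l)})=\ev_i^*\ch(F^{(l)})$ at the $i$-th marked point. Correlators are
written $\langle\cdots\rangle_{g,n,d}$, or $\langle\cdots\rangle^{\tw}_{g,n,d}$
when they include the factor $\bc(F_{g,n,d})$.

The invariants in \cite{Ts} are defined on the fiber product of the $n$ marked
gerbes, with the virtual class multiplied by $r_1\cdots r_n$. That class pushes
forward to $[\K_{g,n,d}]^{\vir}$, so the invariants are the same as ours.

Let $\K'_{g,n+1,d}\subset\K_{g,n+1,d}$ be the open and closed substack where the
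last marked point has trivial stabilizer. We use three standard facts.
\begin{enumerate}
\item[(GW1)] (\cite[\S9.1]{AV}, \cite[\S8]{AGV}.) Unless $(g,n,d)$ is $(0,2,0)$
or $(1,0,0)$, the stack $\K'_{g,n+1,d}$ is the universal curve over
$\K_{g,n,d}$, and its virtual class is $f^*[\K_{g,n,d}]^{\vir}$. The descendant
classes come from the coarse target. Hence, as for varieties, $\bpsi_{n+1}=K$
and $\bpsi_i^k=f^*\bpsi_i^k+[\sigma_i]\,f^*\bpsi_i^{k-1}$ for $i\leq n$,
$k\geq1$.

\item[(GW2)] (\cite[\S\S5.2--5.3]{AGV}.) For $S=\K_{g,n,d}$, the stack $Z$ is
obtained by gluing two marked points $\pm$ in $\K_{g-1,n+2,d}$ and in the
products $\K_{g_+,n_++1,d_+}\times\K_{g_-,n_-+1,d_-}$. There is one product for
each ordered splitting of the genus, the degree and the set of marked points.
The class $\gl^![\K_{g,n,d}]^{\vir}$ is the Gysin pullback of their virtual
classes along $(\mathrm{id},I):\bar I\X\to\bar I\X\times\bar I\X$. Since
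$I\X\to\bar I\X$ has degree $1/r$, integration against
$r\gl^![\K_{g,n,d}]^{\vir}$ amounts to inserting
$\sum_\alpha\phi_\alpha\otimes\phi^\alpha$ at the points $\pm$.

\item[(GW3)] (\cite[\S\S7--8]{AGV}.) The stack $\K'_{0,3,0}$ is $I\X$ with its
fundamental class. It parametrizes the maps
$[\mathbb{P}^1/\mu_r]\to B\mu_r\to\X$, and $\ev_1,\ev_2,\ev_3$ are induced by
the identity, by $I$, and by the projection to $\X$. The stack $\K'_{1,1,0}$
has virtual dimension $1$.
\end{enumerate}

\section{Givental's formalism}\label{giv}

We follow \cite{Gi}. On $H$-valued Laurent series consider the symplectic form
$\Omega(a,b):=\Res_{z=0}(a(-z),b(z))\,dz$. Write a series as $\bp+\bq$, with
$\bp=\sum_{a\geq0}p_a(-z)^{-a-1}$ and $\bq=\sum_{b\geq0}q_bz^b$. Then
\[
\Omega(\bp+\bq,\bp'+\bq')=\sum_a\big((p_a,q_a')-(q_a,p_a')\big).
\]
The quantization $\widehat M$ of an infinitesimally symplectic operator $M$ is
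obtained from the Hamiltonian $\frac12\Omega(M(\bp+\bq),\bp+\bq)$ by the rules
$qq'\mapsto qq'/\hbar$, $qp'\mapsto q\,\partial/\partial q'$ and
$pp'\mapsto\hbar\,\partial^2/\partial q\,\partial q'$ in Darboux coordinates.

Let $\partial_\bv$ denote differentiation in $\bq$ along $\bv\in H[[z]]$, and
put $\partial_{\bv\otimes\bv'}:=\partial_\bv\partial_{\bv'}$ for constant
$\bv,\bv'$. For a series $\varphi(z)$ put
\[
\nabla\varphi(x,y):=\frac{\varphi(x)-\varphi(-y)}{x+y}.
\]

\begin{lemma}\label{quant}
Let $M(z)\in z^{-1}H^{\mathrm{even}}[z]$ satisfy $I^*M(z)=-M(-z)$. Then
multiplication by $M$ is infinitesimally symplectic, and
\[
\widehat M=-\frac{1}{2\hbar}\big((\Res M)q_0,q_0\big)-\partial_{[M\bq]_+}
+\frac{\hbar}{2}\partial_{V(M)},
\]
where $V(M):=\sum_\alpha\big(\nabla[M]_+(z_+,z_-)\phi_\alpha\big)\otimes\phi^\alpha
\in H[z_+]\otimes H[z_-]$.
\end{lemma}
\begin{proof}
The first claim holds because multiplication by $c$ is adjoint to
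multiplication by $I^*c$. The Hamiltonian is
$\frac12\Omega(M\bq,\bq)+\Omega(M\bq,\bp)+\frac12\Omega(M\bp,\bp)$. Its first two
terms give the first two terms of $\widehat M$. A monomial $cz^m$ of $[M]_+$
contributes $\frac12\sum_{a+b=m-1}(-1)^a(cp_a,p_b)$ to the third, and
$\nabla z^m=\sum_{a+b=m-1}(-1)^az_+^bz_-^a$.
\end{proof}

These operators act on formal power series in $Q$, $s$ and the coordinates of
$\bq+\one z$, with coefficients in $\com((\hbar))$. Put $\bc_0:=\bc(F^{(0)})$.
The substitution
\begin{equation}\label{shift}
\bq=\sqrt{\bc_0}\,(\bt-\one z),\qquad \D_s(\bq):=\D_{(\bc,F)}(\bt)
\end{equation}
makes $\D_s$ such a series, with $\D_s|_{s=0}=\D_\X$.

\section{Quantum Riemann-Roch}\label{oqrr}

\subsection{The Infinitesimal Symplectic Operators}
Define $G(z)$ and $A_m\in H$ by
\[
G(z):=\sum_{0\leq l<r}\ch(F^{(l)})\frac{e^{lz/r}}{e^z-1}
=\sum_{m\geq0}\frac{A_mz^{m-1}}{m!}.
\]
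Thus $A_m=\sum_l\ch(F^{(l)})B_m(l/r)$. The involution $I$ fixes $F^{(0)}$ and
exchanges $F^{(l)}$ with $F^{(r-l)}$ for $l\neq0$. Therefore
\begin{equation}\label{sym}
I^*G(z)+G(-z)=-\ch(F^{(0)}).
\end{equation}
Let $(A_m)_h$ be the part of $A_m$ in $H^{2h}(I\X)$, and put
\[
G_k(z):=\sum_{m=0}^{k+1}\frac{(A_m)_{k+1-m}z^{m-1}}{m!},\qquad
M_k(z):=G_k(z)+\frac{\ch_k(F^{(0)})}{2}.
\]
By (\ref{sym}), Lemma \ref{quant} applies to $M_k$, to $[M_k]_+$, and to the
polar part $(A_0)_{k+1}/z$. Note that $(A_0)_{k+1}$ is the pullback of
$\ch_{k+1}(F)$ to $I\X$.

\subsection{The Orbifold Quantum Riemann-Roch formula}

\begin{theorem}[{\cite[Theorem 4.2.1]{Ts}}]\label{qrr}
For $\X$ and $F$ as in Section \ref{background},
\begin{multline*}
\exp\Big(-\frac{s_0}{2}\rank F\,\langle\bpsi\rangle_{1,1,0}
+s_0\langle c_1(F)\rangle_{1,1,0}\Big)\D_s\\
=\exp\left(\sum_{k\geq0}s_k\Big(\sum_{m>0}\frac{(A_m)_{k+1-m}z^{m-1}}{m!}
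+\frac{\ch_k(F^{(0)})}{2}\Big)^{\wedge}\right)\\
\times\exp\left(\sum_{k\geq0}s_k\Big(\frac{(A_0)_{k+1}}{z}\Big)^{\wedge}\right)\D_\X .
\end{multline*}
\end{theorem}

\section{Proof of Theorem \ref{qrr}}\label{pfqrr}

\subsection{Overview}
We will show that for every $k\geq0$
\begin{equation}\label{de}
\frac{\partial\D_s}{\partial s_k}=\big(\widehat{M_k}+C_k\big)\D_s,
\end{equation}
where $C_0:=\frac12\rank F\,\langle\bpsi\rangle_{1,1,0}-\langle c_1(F)\rangle_{1,1,0}$
and $C_k:=0$ for $k>0$. Section \ref{solve} solves this equation. Section
\ref{calc} computes $\ch(F_{g,n,d})$, and Section \ref{find} deduces (\ref{de}).

\subsection{From (\ref{de}) to Theorem \ref{qrr}}\label{solve}
The multiplication operators $[M_j]_+$ and $(A_0)_{k+1}/z$ all commute. So the
commutator of any two of their quantizations is a scalar, obtained by
contracting the $pp$-part of one with the $qq$-part of the other. By Lemma
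\ref{quant}, each such contraction is a multiple of the supertrace on $H$ of
multiplication by $(A_2)_{j-1}(A_0)_{k+1}$. This operator is nilpotent, so the
quantizations commute.

It now follows from (\ref{de}) that
$\exp\big(-\sum_ks_k(\widehat{M_k}+C_k)\big)\D_s$ does not depend on $s$, and
hence equals $\D_\X$. This gives Theorem \ref{intro_thm}, and splitting the
exponential gives Theorem \ref{qrr}. Each exponential is well defined as a
power series in $s$.

\subsection{Riemann-Roch Calculation}\label{calc}
Let $S$ be a proper Deligne-Mumford stack with projective coarse space. Let
$f:\C\to S$ be as in Section \ref{curves}, with $C$ projective over $S$. The
fibers may be disconnected. Let $E$ be a vector bundle on $\C$.

Suppose that a power series $\varphi(z)$, with Chern classes as coefficients,
is given at each marked point and on $Z$. For $\alpha\in A_*(S)$ define
\[
\Bd(\varphi)\alpha:=-\sum_i\sigma_{i*}\big(\varphi(\bpsi_i)\cap\alpha\big)
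+\frac12\iota_*\big(\nabla\varphi(\bpsi_+,\bpsi_-)\cap r\gl^!\alpha\big)\in A_*(C).
\]
We will use the series
\[
b(z):=\frac{1}{e^z-1}-\frac1z,\qquad
\delta_l(z):=\frac{e^{lz/r}-1}{e^z-1},\qquad
\delta_E:=\sum_l\ch(E^{(l)})\delta_l .
\]
If $G_E$ is defined like $G$, with $E^{(l)}$ in place of $F^{(l)}$, then
\begin{equation}\label{sum}
[G_E]_+=\ch(E)\,b+\delta_E .
\end{equation}

\begin{proposition}\label{index}
For every $\alpha\in A_*(S)$,
\[
\ch(Rf_*E)\cap\alpha=\fbar_*\Big(\ch(E)\frac{K}{e^K-1}\cap\fbar^*\alpha
+\Bd([G_E]_+)\alpha\Big).
\]
\end{proposition}

In the next two lemmas, $S$ is a smooth connected projective variety and the
generic fiber of $f$ is smooth. Then every $\epsilon$ is a nonzerodivisor. So
$\gl^![S]=[Z]$, and $(u_+,u_-)$ and $(\bar u_+,\bar u_-)$ are regular sequences
on $\C$ and $C$. Let $\tau$ be the Riemann-Roch map relative to $S$ (Appendix
\ref{rr}). Both lemmas use the following identities for
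$\varphi_w(z):=1/(we^z-1)$:
\begin{equation}\label{frac}
\frac{1}{1-we^x}=-\varphi_w(x),\qquad
\frac{e^{x+y}-1}{x+y}\cdot\frac{1}{(1-we^x)(1-w^{-1}e^y)}=\nabla\varphi_w(x,y).
\end{equation}

\begin{lemma}\label{coarse}
$\displaystyle\tau(\sO_C)=\frac{K}{e^K-1}\cap[C]+\Bd(b)[S]$.
\end{lemma}
\begin{proof}
Let $j:\Sigma_0\to C$ be the union of the marked sections and the subscheme
$\{\bar u_+=\bar u_-=0\}$. This is a regular embedding. Call its normal bundle
$N$. The nodal part of $\Sigma_0$ is locally $\{\epsilon^r=0\}\subset S$, so its
cycle is $\frac12\iota_*(r[Z])$. Taking residues shows that $j^*K=0$.

The sheaf $\Omega_{C/S}$ is the kernel of
$\omega_{\log}\to\theta:=j_*j^*\omega_{\log}$. Hence
\[
\tau(\sO_C)=\Td(T_{C/S})\cap[C]=\frac{K}{e^K-1}\Td^\vee(-\theta)\cap[C],
\]
where $\Td^\vee$ is the multiplicative class of the series $x/(e^x-1)$. For any
polynomial $P$ in $\ch_1,\ch_2,\dots$ without constant term,
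\[
P(\theta)\cap[C]=j_*\Big(\frac{P(\lambda_{-1}N^\vee)}{c_{\mathrm{top}}(N)}
\cap[\Sigma_0]\Big),
\]
where the division is carried out formally in the Chern roots. Indeed, Theorem
\ref{bfm} gives $\ch(\theta)\cap[C]=j_*(\Td(N)^{-1}\cap[\Sigma_0])$, which is
the case $P=\ch_k$. The general case follows from the projection formula and
$j^*\ch(\theta)=\ch(\lambda_{-1}N^\vee)$.

Take $P(\cdot)=\Td^\vee(-\,\cdot)-1$. At a marked point the quotient is
$-b(\bpsi_i)$. At a node, with $(x,y)=(\bpsi_+,\bpsi_-)$, it is
\[
\frac{e^{x+y}-1}{(x+y)(e^x-1)(e^y-1)}-\frac{1}{xy}=\nabla b(x,y),
\]
by (\ref{frac}) with $w=1$.
\end{proof}

\begin{lemma}\label{stacky}
$\tau(\pi_*E)=\ch(E)\cap\tau(\sO_C)+\Bd(\delta_E)[S]$.
\end{lemma}
\begin{proof}
Since $\pi_*$ is exact, the formula
\[
D(\xi):=\tau\big(\pi_*(E\otimes\xi)\big)-\ch(E)\cap\tau(\pi_*\xi)
\]
defines a homomorphism $G_0(\C)\to A_*(C)$. We must compute $D(\sO_\C)$.

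\emph{Step 1: reduction to the gerbes.} Let $i:\Sigma\to\C$ be the union of the
marked gerbes and the substack $\{u_+=u_-=0\}$. Its complement $U$ is an open
subscheme of $C$. Choose a finite surjection $h:Y\to\C$ from a projective
scheme. The map $G_0(Y)\to G_0(h^{-1}U)\to G_0(U)$ is onto: the first arrow
because coherent sheaves extend, and the second because $\tau$ identifies it
with the pushforward of rational cycles under a finite surjection. The exact
sequence $G_0(\Sigma)\to G_0(\C)\to G_0(U)\to0$ therefore gives
\begin{equation}\label{decomp}
[\sO_\C]=h_*\gamma+i_*\beta,\qquad\gamma\in G_0(Y),\quad\beta\in G_0(\Sigma).
\end{equation}
As $Y$ is a scheme, Theorem \ref{bfm} yields
\[
D(h_*\gamma)=(\pi h)_*\big(\tau(h^*E\otimes\gamma)-\ch(h^*E)\cap\tau(\gamma)\big)=0 .
\]
So $D(\sO_\C)=D(i_*\beta)$. This class is pushed forward from the coarse space
of $\Sigma$. Since $\tau$ commutes with \'etale pullback, its nodal part may be
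computed on the double cover $Z$ and divided by $2$.

Thus let $p:\Gamma\to W$ be a marked gerbe, with $W=S$, or the gerbe of nodes
over a connected component $W$ of $Z$. Write $\beta$ and $E$ also for their
pullbacks to $\Gamma$, and put
\[
D_W:=\tau\big(p_*(E\otimes\beta)\big)-\ch(E)\cap\tau(p_*\beta).
\]
We have to show that $D_W$ equals $-\delta_E(\bpsi_i)\cap[W]$ in the first case
and $\nabla\delta_E(\bpsi_+,\bpsi_-)\cap r[W]$ in the second.

\emph{Step 2: recording the weights.} Let $L$ be $L_i$ or $L_+$. Put
$x:=c_1(L)$, and at a node put $y:=c_1(L_-)$. A bundle of weight $0$ on $\Gamma$
descends to $W$. Hence for $\xi\in G_0(\Gamma)$ the class
\[
v_l(\xi):=e^{lx}\cap\tau\big(p_*(L^{-l}\otimes\xi)\big)\in A_*(W)
\]
depends only on $l$ modulo $r$. If $V$ has weight $k$, then $V\otimes L^k$
descends, and so
\begin{equation}\label{weight}
v_l(V\otimes\xi)=\ch(V)\cap v_{l+k}(\xi).
\end{equation}
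In particular
\begin{equation}\label{DW}
D_W=\sum_{l=1}^{r-1}\ch(E^{(l)})\cap\big(v_l(\beta)-v_0(\beta)\big).
\end{equation}
Only the differences $v_l-v_0$ occur here. So we work in the ring
$R:=\mathbb{Q}[w]/(1+w+\dots+w^{r-1})$, which has basis $w,\dots,w^{r-1}$, and
put
\[
v(\xi):=\sum_{l=0}^{r-1}v_l(\xi)w^l
=\sum_{l=1}^{r-1}\big(v_l(\xi)-v_0(\xi)\big)w^l\in A_*(W)\otimes R .
\]
By (\ref{weight}), tensoring with $L$ multiplies $v$ by $we^x$, and tensoring
with $L_-$ multiplies it by $w^{-1}e^y$.

\emph{Step 3: solving for $\beta$.} Apply the derived pullback along the
regular embedding $i$ to (\ref{decomp}). On $\Gamma$ we obtain
\[
[\sO_\Gamma]=i^*h_*\gamma+\kappa\beta,
\]
where the Koszul class $\kappa$ is $1-L$ at a marked point and $(1-L)(1-L_-)$ at
a node. The Tor sheaves which make up $i^*h_*\gamma$ are modules over
$h_*\sO_Y\otimes\sO_\Gamma$. So $i^*h_*\gamma=h_*\eta$ for a class $\eta$ on the
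\emph{scheme} $Y\times_\C\Gamma$. By Theorem \ref{bfm} again,
$v_l(h_*\eta)=(ph)_*\tau(\eta)$ for every $l$, whence $v(h_*\eta)=0$. Also
$v(\sO_\Gamma)=\tau(\sO_W)$. Therefore
\[
v(\kappa\beta)=\tau(\sO_W).
\]

At a marked point $\tau(\sO_W)=[W]$. At a node $W\to S$ has conormal bundle
$L\otimes L_-$, so $\tau(\sO_W)=\frac{e^{x+y}-1}{x+y}\cap[W]$. The element $1-w$
is a unit of $R$ and $x,y$ are nilpotent, so we may divide by $1-we^x$ and by
$1-w^{-1}e^y$. By (\ref{frac}), in the two cases
\[
v(\beta)=-\varphi_w(x)\cap[W],\qquad v(\beta)=\nabla\varphi_w(x,y)\cap[W].
\]
Finally, in $R[[z]]$ we have $(we^z-1)\sum_{l=0}^{r-1}(e^{lz}-1)w^l=e^{rz}-1$,
that is,
\begin{equation}\label{bern}
\varphi_w(z)=\sum_{l=1}^{r-1}\delta_l(rz)\,w^l .
\end{equation}
Comparing coefficients of $w^l$, we find that $v_l(\beta)-v_0(\beta)$ is
$-\delta_l(\bpsi_i)\cap[W]$ at a marked point and
$\nabla\delta_l(\bpsi_+,\bpsi_-)\cap r[W]$ at a node. Now use (\ref{DW}).
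\end{proof}

\begin{remark}
We have $\delta_l(z)=\sum_{m\geq1}\big(B_m(l/r)-B_m(0)\big)z^{m-1}/m!$. So
(\ref{bern}) offers an answer to the question, raised in \cite{Ts}, of why
Bernoulli polynomials appear. These differences are the coefficients of the
inverse of $L-1$ modulo the regular representation.
\end{remark}

\begin{proof}[Proof of Proposition \ref{index}]
Both sides commute with proper pushforward along a change of base (see Appendix
\ref{vbdle} for the left side). By Section \ref{conv} and resolution of
singularities, $A_*(S)$ is spanned by images of fundamental classes of smooth
connected projective varieties. So we may assume that $S$ is such a variety and
that $\alpha=[S]$.

Suppose first that the generic fiber is smooth. Theorem \ref{bfm} gives
$\ch(Rf_*E)\cap[S]=\fbar_*\tau(\pi_*E)$. The result follows from Lemmas
\ref{coarse} and \ref{stacky} and from (\ref{sum}).

In general, along each connected component of $Z$ the local function $\epsilon$
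is either a nonzerodivisor or zero. The components with $\epsilon=0$ are finite
and \'etale over $S$. After a finite \'etale base change, each is a copy of $S$.
Separating the branches at these nodes gives a family with smooth generic
fiber, for which the formula holds. It remains to compare the two formulas.

The first term on the right is the same for both families, since
$\omega_{\log}$ pulls back to $\omega_{\log}$. So are the terms of the old
marked points and of the remaining nodes. At a node that was separated, the
excess intersection formula gives $r\gl^![S]=-(\bpsi_++\bpsi_-)\cap[S]$. Let
$G_E^\pm$ be the series $G_E$ formed with respect to the branch $\pm$. As in
(\ref{sym}), $G_E^\pm(-z)=-G_E^\mp(z)-\ch(E^{(0)})$. So the two labelings of
this node together contribute
\[
-[G_E^+]_+(\bpsi_+)-[G_E^-]_+(\bpsi_-)-\ch(E^{(0)}).
\]
The first two terms are those of the two new marked points. The third is the
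change in $\ch(Rf_*E)$, by Lemma \ref{split}(1).
\end{proof}

\subsection{Finding the differential equation}\label{find}
Put $\F:=\log\D_{(\bc,F)}$, and let $\partial^{\bt}$ denote differentiation in
$\bt$. By (\ref{shift}), $\partial^{\bt}_\bv=\partial_{\sqrt{\bc_0}\bv}$. We
differentiate $\F$ in $s_k$ with $\bq$ fixed. The dependence of $\bt$ on $s_k$
contributes
\begin{equation}\label{t1}
-\partial^{\bt}_{\frac12\ch_k(F^{(0)})(\bt-\one z)}\F .
\end{equation}
The dependence of $\bc$ on $s_k$ inserts $\ch_k(F_{g,n,d})$ into every
correlator. We expand this class by Proposition \ref{index}, with $E=\ev^*F$ and
$\alpha=[\K_{g,n,d}]^{\vir}$. There are three kinds of terms.

\smallskip
\emph{Marked points.} These contribute
\begin{equation}\label{t2}
-\partial^{\bt}_{[G_k]_+\bt}\F .
\end{equation}

\smallskip
\emph{The integral over the curve.} Let $a(z):=zG_k(z)\one$. This is the part of
degree $k+1$ of $\ch(F)z/(e^z-1)$, and $a(0)=\ch_{k+1}(F)$. The class to be
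integrated over the fibers is $a(\bpsi_{n+1})$. The sections $\sigma_i$ are
disjoint and $\bpsi_{n+1}$ vanishes on them. So by (GW1) and Lemma
\ref{split}(3), the resulting correlator is
\[
\langle\bt,\dots,\bt,a\rangle^{\tw}_{g,n+1,d}
-n\big\langle[(A_0)_{k+1}\bt/z]_+,\bt,\dots,\bt\big\rangle^{\tw}_{g,n,d}.
\]
Summing over $(g,n,d)$, and allowing for the two exceptions in (GW1), we get
\begin{equation}\label{t3}
\partial^{\bt}_{zG_k\one}\F-\partial^{\bt}_{[(A_0)_{k+1}\bt/z]_+}\F
-\frac{1}{2\hbar}\langle\bt,\bt,a\rangle^{\tw}_{0,3,0}
-\langle a\rangle^{\tw}_{1,1,0}.
\end{equation}
By (GW3) and Lemma \ref{split}(2),
\[
\langle\bt,\bt,a\rangle^{\tw}_{0,3,0}
=\big((A_0)_{k+1}\bc_0t_0,t_0\big)=\big((A_0)_{k+1}q_0,q_0\big).
\]
On $\K'_{1,1,0}$ the virtual dimension is $1$. Proposition \ref{index} over a
point shows that $F_{1,1,0}$ has rank $-\frac12\rank F+\frac12\rank F=0$ there.
So $\langle a\rangle^{\tw}_{1,1,0}$ vanishes for $k>0$ and equals the untwisted
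invariant for $k=0$, when $a=c_1(F)-\frac12(\rank F)z$. In both cases
$-\langle a\rangle^{\tw}_{1,1,0}=C_k$.

\smallskip
\emph{Nodes.} By Lemma \ref{split}(1), the pullback of $\bc(F_{g,n,d})$ to $Z$
is the twisting factor of the separated curve times $\ev_+^*\bc_0^{-1}$. Since
$I^*\bc_0=\bc_0$, we may instead put a factor $\bc_0^{-1/2}$ on each branch.
These factors turn $\partial^{\bt}$ into $\partial$. Also
$\nabla[G_k]_+=\nabla[M_k]_+$. Write $V(M_k)=\sum\bv\otimes\bv'$. By (GW2), the
non-separating and the separating nodes contribute the two terms of
\begin{equation}\label{t4}
\frac{\hbar}{2}\sum\big(\partial_\bv\partial_{\bv'}\F
+\partial_\bv\F\,\partial_{\bv'}\F\big)
=\D_s^{-1}\,\frac{\hbar}{2}\partial_{V(M_k)}\D_s .
\end{equation}

\smallskip
The first-order terms in (\ref{t1}), (\ref{t2}) and (\ref{t3}) add up to
\[
-\partial^{\bt}_{[M_k(\bt-\one z)]_+}\F=-\partial_{[M_k\bq]_+}\F .
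\]
Adding the remaining terms of (\ref{t3}) and (\ref{t4}), we obtain
\[
\frac{\partial\D_s}{\partial s_k}
=\Big(-\frac{1}{2\hbar}\big((A_0)_{k+1}q_0,q_0\big)-\partial_{[M_k\bq]_+}
+\frac{\hbar}{2}\partial_{V(M_k)}+C_k\Big)\D_s .
\]
By Lemma \ref{quant} this is (\ref{de}), and Theorem \ref{qrr} is proved. \qed

\appendix

\section{The Riemann-Roch theorem for schemes}\label{rr}

\begin{theorem}[{\cite{BFM}; \cite[Theorems 18.2, 18.3, Corollary 18.3.2]{Fu}}]\label{bfm}
For quasi-projective schemes $Y$ over $\com$ there are isomorphisms
$\tau:G_0(Y)\to A_*(Y)$, with $\tau(\sO)=[\mathrm{pt}]$ on a point, such that:
\begin{enumerate}
\item $\tau$ commutes with proper pushforward;
\item $\tau(V\otimes\xi)=\ch(V)\cap\tau(\xi)$ for $V\in K^0(Y)$;
\item $\tau(h^*\xi)=\Td(T_h)\cap h^*\tau(\xi)$ if $h$ is a local complete
intersection morphism with virtual tangent bundle $T_h$.
\end{enumerate}
\end{theorem}

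For schemes over a fixed smooth variety $S$ we divide $\tau$ by $\Td(T_S)$ and
call the result the Riemann-Roch map \emph{relative to $S$}. Properties
(1)--(3) still hold. With this normalization
$\tau(\sO_Y)=\Td(T_{Y/S})\cap[Y]$ whenever $Y\to S$ is a local complete
intersection morphism.

\section{Properties of the virtual bundles}\label{vbdle}

Let $f:\C\to S$ and $E$ be as in Section \ref{calc}. The functor $\pi_*$ is
locally given by taking invariants under a finite group. So it is exact and
commutes with base change, and $\pi_*E$ is flat over $S$. For $m\gg0$ the sheaf
$\pi_*E$ is a quotient of $E_0:=(\fbar^*\fbar_*(\pi_*E(m)))(-m)$. Call the
kernel $E_1$. Both $E_0$ and $E_1$ are flat over $S$ and have no sections on any
fiber. Hence $Rf_*E$ is represented by the complex of vector bundles
$R^1\fbar_*E_1\to R^1\fbar_*E_0$. It thus defines a class in $K^0(S)$ whose
formation commutes with base change.

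\begin{lemma}\label{split}
\hfill
\begin{enumerate}
\item If $\nu:\C'\to\C$ glues two marked gerbes into a node $\Gamma$, then
$Rf_*E=R(f\nu)_*\nu^*E-E^{(0)}$ in $K^0(S)$, where $E^{(0)}$ is the invariant
part of $E|_\Gamma$.
\item On $\K'_{0,3,0}=I\X$ we have $F_{0,3,0}=F^{(0)}$.
\item In the situation of \textup{(GW1)}, $f^*F_{g,n,d}=F_{g,n+1,d}$ on
$\K'_{g,n+1,d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Push forward the exact sequence $0\to E\to\nu_*\nu^*E\to E|_\Gamma\to0$.

(2) For a representation $V$ of $\mu_r$, the cohomology of $V$ on
$[\mathbb{P}^1/\mu_r]$ is $(H^*(\mathbb{P}^1,\sO)\otimes V)^{\mu_r}$. So $H^1$
vanishes, and restriction to $0$ or to $\infty$ identifies $H^0$ with
$V^{\mu_r}$.

(3) Forgetting the last marked point maps the universal $(n+1)$-pointed curve
to the pullback of the universal $n$-pointed curve, compatibly with the maps to
$\X$ \cite[\S9.1]{AV}. This induces a morphism between the two perfect
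complexes, and it suffices to check that it is a quasi-isomorphism at each
geometric point. There the map of curves is an isomorphism, or it contracts one
component of the kind considered in (2). By the proof of (2) and the exact
sequence in (1), such a contraction does not change the cohomology.
\end{proof}

\begin{thebibliography}{AGOT}

\bibitem[AGOT]{AGOT} D. Abramovich, T. Graber, M. Olsson, H.-H. Tseng,
\emph{On the global quotient structure of the space of twisted stable maps to a
quotient stack}, J. Algebraic Geom. 16 (2007), 731--751.

\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli,
\emph{Gromov-Witten theory of Deligne-Mumford stacks},
Amer. J. Math. 130 (2008), 1337--1398.

\bibitem[AV]{AV} D. Abramovich, A. Vistoli,
\emph{Compactifying the space of stable maps},
J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem[BFM]{BFM} P. Baum, W. Fulton, R. MacPherson,
\emph{Riemann-Roch for singular varieties},
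Publ. Math. IH\'ES 45 (1975), 101--145.

\bibitem[BRZ]{BRZ} A. Buckley, M. Reid, S. Zhou,
\emph{Ice cream and orbifold Riemann-Roch},
Izv. Math. 77 (2013); arXiv:1208.0457.

\bibitem[Ch]{Ch} A. Chiodo,
\emph{Towards an enumerative geometry of the moduli space of twisted curves and
$r$th roots}, Compos. Math. 144 (2008), 1461--1496.

\bibitem[CG]{CG} T. Coates, A. Givental,
\emph{Quantum Riemann-Roch, Lefschetz and Serre},
Ann. of Math. 165 (2007), 15--53.

\bibitem[Ed]{Ed} D. Edidin,
\emph{Riemann-Roch for Deligne-Mumford stacks}, arXiv:1205.4742.

\bibitem[EG]{EG} D. Edidin, W. Graham,
\emph{Riemann-Roch for quotients and Todd classes of simplicial toric
varieties}, Comm. Algebra 31 (2003); arXiv:math/0206116.

\bibitem[FP]{FP} C. Faber, R. Pandharipande,
\emph{Hodge integrals and Gromov-Witten theory},
Invent. Math. 139 (2000), 173--199.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

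\bibitem[Gi]{Gi} A. Givental,
\emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians},
Mosc. Math. J. 1 (2001), 551--568.

\bibitem[LMB]{LMB} G. Laumon, L. Moret-Bailly,
\emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LMN]{LMN} Y. Len, S. Molcho, N. Nabijou,
\emph{Hodge integrals on admissible covers and tautological projections of Prym
classes}, arXiv:2609.17703.

\bibitem[Mu]{Mu} D. Mumford,
\emph{Towards an enumerative geometry of the moduli space of curves},
in Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

\bibitem[Ol]{Ol} M. Olsson, \emph{(Log) twisted curves},
Compos. Math. 143 (2007), 476--494.

\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities},
Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

\bibitem[To]{To} B. To\"en,
\emph{Th\'eor\`emes de Riemann-Roch pour les champs de Deligne-Mumford},
$K$-Theory 18 (1999), 33--76.

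\bibitem[Ton]{Ton} V. Tonita, \emph{Twisted orbifold Gromov-Witten invariants},
Nagoya Math. J. 213 (2014); arXiv:1202.4778.

\bibitem[Ts]{Ts} H.-H. Tseng,
\emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre},
Geom. Topol. 14 (2010), 1--81; arXiv:math/0506111.

\bibitem[Vi]{Vi} A. Vistoli,
\emph{Intersection theory on algebraic stacks and on their moduli spaces},
Invent. Math. 97 (1989), 613--670.

\end{thebibliography}

\end{document}
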